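\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Jones-Wenzl idempotents and $q$-hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\maketitle

\section{Introduction}

This paper addresses the question of which $q$-series come from knots.
Placing the $n$-th Jones-Wenzl idempotent on a knot gives its colored Jones
polynomial. For many knots the lowest coefficients of this polynomial settle
down as $n$ grows, and they define a power series called the tail.
Garoufalidis and L\^e proved that the tail of an alternating knot is a
$q$-hypergeometric multisum of a special form \cite{GL}.

We prove a converse, with no restriction on the form of the sum. Let
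\[
(q)_\infty=\prod_{m\geq 1}(1-q^m),\qquad
\psi=\sum_{m\geq 0}q^{m(m+1)/2}=\prod_{m\geq1}\frac{(1-q^{2m})^2}{1-q^m}.
\]
Our main result is that {\em for every nonzero convergent $q$-hypergeometric
multisum $\Phi$ there is a knot in the $3$-sphere whose tail is
$\psi^u(q)_\infty^v\Phi$, for some $u,v\geq 0$.} So, up to a product of
Dedekind eta functions, the tails of knots include all Nahm sums with integer
exponents, the theta series of all positive definite even lattices,
Ramanujan's mock theta function $f$, and Klein's function $j$.

The starting point is the observation of Frohman and Gelca \cite{FG} that, in
the right basis, operations on skeins on the torus become multiplications by
powers of the variable whose exponents are quadratic forms. We show that every
quadratic exponent can be obtained from a knot, once the color is large. A
summation variable is carried by a pair of parallel cables, and records how
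many strands turn back between them. Twisting the pair and linking it with
other pairs produces the quadratic terms. It also produces terms proportional
to the color, which have to be cancelled, and encircling a pair changes these
terms in one direction only. The central step is a tangle that changes them in
the other direction. It uses a range of colors in which a $6j$-symbol acts as a
reflection.

After recalling tails and multisums, we prove the estimates on Jones-Wenzl
idempotents that we need and build the tangles. We then assemble these into a
knotted graph, and turn the graph into a knot. As an application, every nonzero
multisum is, up to a monomial, the quotient of two tails. We do not know
whether the factor $\psi^u(q)_\infty^v$ is needed, and we make no claim that
our knots are hyperbolic.

\section{Tails}

Let $t$ be the variable of the Kauffman bracket, so that the trivial curve has
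the value $-t^2-t^{-2}$, and put $q=t^4$. We work over ${\mathbb R}((t))$. The
{\em degree} of a Laurent series is its lowest exponent, normalized so that
$\deg q=1$, and $O(q^d)$ stands for a series of degree at least $d$. We write
$(z;q)_m=\prod_{i=0}^{m-1}(1-zq^i)$, $(q)_m=(q;q)_m$, and
\[
[m]=q^{-\frac{m-1}{2}}\,\frac{1-q^m}{1-q},\qquad
[m]!=q^{-\frac{m(m-1)}{4}}\frac{(q)_m}{(1-q)^m},\qquad
\Delta_m=(-1)^m[m+1].
\]

The colored Jones polynomial $J_K(n)$ of a knot $K\subset S^3$ is the bracket
of $K$, with the zero framing and colored by the $n$-th Jones-Wenzl
idempotent, divided by $\Delta_n$. A nonzero $\Phi\in\Z((q))$ is a {\em tail}
of $K$ if there are monomials $\pm t^{d_n}$ such that
\[
\pm t^{d_n}J_K(n)\longrightarrow \Phi \qquad (n\rightarrow\infty)
\]
in the $t$-adic topology. A tail is unique up to a factor $\pm q^d$. The
framing is irrelevant to it, and tails multiply under connected sum.

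Tails were introduced by Dasbach and Lin \cite{DL}. Their existence was proved
by Armond \cite{A} for adequate links and by Garoufalidis and L\^e \cite{GL}
for alternating links. For many small knots they have been identified with
products of theta and false theta functions \cite{AD,GVu,KO}, and Hajij
\cite{H} extended the notion to colored graphs. Nahm sums \cite{Z} also arise
from knots through state integrals \cite{GZ}, and from abelian skein modules
\cite{KLNPS}.

Two of our tools come from earlier work. That many full twists approximate an
idempotent was used by Champanerkar and Kofman \cite{CK} and by Rozansky
\cite{R}. Degrees of $6j$-symbols were studied by Frohman and
Kania-Bartoszy\'nska \cite{FK} and Costantino \cite{C}, and were used to locate
the dominant terms of a state sum by Garoufalidis and van der Veen \cite{GV}.

\section{Multisums}

A {\em convergent $q$-hypergeometric multisum} is a finite integer combination
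of series
\begin{equation}\label{multisum}
\sum_{k\in P\cap\Z^r}(-1)^{\nu\cdot k}\,q^{Q(k)}
\prod_{i=1}^p (q)_{\ell_i(k)}^{\pm1}.
\end{equation}
Here $P$ is a rational polyhedron, $\nu\in\Z^r$, and the $\ell_i$ are affine
functions with integer coefficients which are nonnegative on $P$. The exponent
$Q$ is a rational polynomial of degree at most two, which takes integer values
on $P\cap\Z^r$ and tends to $+\infty$ on this set. Multisums form a subring
$\M$ of $\Z((q))$.

Let $\N=\{0,1,2,\ldots\}$. A {\em basic sum} is a multisum of the form
\[
\sum_{k\in\N^r}q^{Q(k)}\prod_{i=1}^r\frac{(-1)^{\nu_ik_i}}{(q)_{k_i}^{\phi_i}},
\qquad Q(0)=0,\quad \nu_i\in\{1,2\},\quad\phi_i\in\{0,1\}.
\]

\begin{lemma}\label{basic}
Every element of $\M$ is a finite sum of basic sums.
\end{lemma}

\begin{proof}
Products of basic sums are basic. By Euler's identities
\[
(z;q)_\infty=\sum_{j\geq0}\frac{(-1)^jq^{j(j-1)/2}z^j}{(q)_j},\qquad
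\frac1{(z;q)_\infty}=\sum_{j\geq0}\frac{z^j}{(q)_j},
\]
the series $(q)_\infty^{\pm1}$ are basic. For $c\in\Z$ we have
\[
\pm q^c(q)_\infty^2=\sum_{w\geq0}(\pm1)^wq^{cw+w(w-1)}
(q^w;q)_\infty(q^{2-w};q)_\infty,
\]
since only $w=1$ contributes. Expanding the two products gives a triple sum
whose exponent has the quadratic part $\frac12(w^2+i^2+(j-w)^2)+iw$. This is
positive on the orthant away from the origin. Hence $\pm q^c$ is basic.

The set $P\cap\Z^r$ is a finite disjoint union of sets
$v_0+\N v_1+\cdots+\N v_d$ with $v_1,\ldots,v_d$ linearly independent
\cite{ES}. In the coordinates of such a set the $\ell_i$ have nonnegative
coefficients. Write $(q)_{\ell}=(q)_\infty/(q^{\ell+1};q)_\infty$ and apply
Euler's identities. The corresponding part of (\ref{multisum}) becomes a
monomial times a basic sum.
\end{proof}

\section{Jones-Wenzl Idempotents}

We use the recoupling theory of colored trivalent graphs, with the conventions
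of \cite{KL} and the blackboard framing. Edges colored $a$ and $b$ can fuse to
an edge colored $x=a+b-2k$, where $0\leq k\leq\min(a,b)$. Removing the bubble
formed by $a$ and $b$ gives the factor
\[
\beta(a,b,k)=\frac{\theta(a,b,x)}{\Delta_x}
=(-1)^k\frac{[a+b-k+1]!\,[k]!\,[a-k]!\,[b-k]!}{[a]!\,[b]!\,[x+1]!},
\]
whose lowest term is $(-1)^kq^{-k/2}$. Removing a crossing next to the vertex
gives the factor
\begin{equation}\label{lambda}
\lambda^{ab}_x=(-1)^kq^{-ab/4}\,q^{k(a+b+1-k)/2}
\end{equation}
or its inverse, and we call the crossing positive or negative accordingly. The
value of a tetrahedron with colors $c_1,\ldots,c_6$ is
\begin{equation}\label{tet}
\mathrm{Tet}=\frac{\prod_{i,j}[B_j-A_i]!}{\prod_e[c_e]!}
\sum_{z=\max A_i}^{\min B_j}
\frac{(-1)^z[z+1]!}{\prod_i[z-A_i]!\prod_j[B_j-z]!},
\end{equation}
where the $A_i$ are the half sums of the colors at the four vertices, and the
$B_j$ are the half sums along the three quadrilaterals.

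\begin{lemma}\label{lip}
If two admissible colorings have colors at most $R$, where $R\geq1$, and differ
by at most $L$ on each edge, then the corresponding degrees of $\Delta$,
$\theta$, $\lambda$ and $\mathrm{Tet}$ differ by at most a universal constant
times $RL$.
\end{lemma}

\begin{proof}
Since $\sum A_i=\sum B_j$, the ratio of the terms of index $z+1$ and $z$ in
(\ref{tet}) has degree $1-\sum_j(B_j-z)<0$. So the degree of the sum is that of
its last term. All four degrees are therefore given by continuous, piecewise
quadratic functions of the colors, with finitely many pieces.
\end{proof}

Let $\V(c_1,\ldots,c_p;y)$ be the space of skeins in a rectangle with one edge
colored $y$ at the bottom and edges colored $c_1,\ldots,c_p$ at the top. Each
planar binary tree gives a {\em tree basis} of this space, indexed by the
admissible colorings of its inner edges.

\begin{lemma}\label{trees}
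{\rm (a)} The transition matrix between two tree bases has entries of
nonnegative degree. Thus the notation $O(q^d)$ makes sense for vectors,
independently of the tree.

{\rm (b)} Let $v\in\V(m,a,b;m+x)$ be the basis vector in which $a$ and $b$ fuse
to $x=a+b-2k$, and let $\Pi$ be the Jones-Wenzl idempotent on the first $m+a$
strands. If $a-k\geq 2n$, then $\Pi v=v+O(q^n)$.
\end{lemma}

\begin{proof}
Reflecting one vector and gluing it on top of another gives a multiple of the
$y$-th idempotent, and this defines a symmetric bilinear form. Put
$2l=\sum c_i-y$. Every tree basis is orthogonal. For each of its elements $v$,
the number $\langle v,v\rangle$ is a product of factors $\beta$, so it has the
lowest term $(-1)^lq^{-l/2}$. Sums of real squares do not cancel. Hence, if $d$
is the least degree of a coordinate of a vector $w$, then
$\deg\langle w,w\rangle=2d-l/2$. This proves (a).

For (b), the idempotent $m+x$ absorbs the idempotent $x$. So
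$\langle v,v\rangle=\beta(a,b,k)$ and
$\langle \Pi v,\Pi v\rangle=\beta(a+m,b,k)$. Their ratio is $1+O(q^{a-k})$,
because after cancelling $[k]!$, $[b-k]!$ and $[b]!$ all arguments of
factorials are at least $a-k$. Since $\Pi$ is an orthogonal projection,
$w=v-\Pi v$ satisfies $\deg\langle w,w\rangle\geq 2n-l/2$.
\end{proof}

A colored diagram $G$ with ends $a,b$ at the bottom and $a',b'$ at the top
takes the basis vector of $\V(a,b;x)$ to a multiple $G(x)$ of the basis vector
of $\V(a',b';x)$. These coefficients multiply when diagrams are stacked. If
$G^*$ is obtained by turning $G$ through a right angle in the plane, the
recoupling formula reads
\begin{equation}\label{rot}
G^*(x)=\sum_{\bar x}G(\bar x)\,
\frac{\Delta_{\bar x}\,\mathrm{Tet}}{\theta_x\,\theta_{\bar x}}.
\end{equation}
The tetrahedron has $x$ and $\bar x$ on opposite edges and the colors of the
four ends on the others. The theta graphs $\theta_x$ and $\theta_{\bar x}$ are
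formed with the bottom ends of $G^*$ and of $G$.

Suppose that $a>b$ are even and $(a',b')=(b,a)$. Put $s=a+b$, $x=s-2k$ and
$\bar x=s-2j$, where $0\leq k,j\leq b$. By (\ref{tet}), the fraction in
(\ref{rot}) is
\begin{multline}\label{W}
W(k,j)=(-1)^{k+j}[s-2j+1]\,
\frac{[k]![a-k]![b-k]!\,[j]![a-j]![b-j]!}{[s-k+1]!\,[s-j+1]!}\\
\times\sum_i\frac{(-1)^i[s-i+1]!}
{[i]!\,[k-i]!^2\,[j-i]!^2\,[a-k-j+i]!\,[b-k-j+i]!},
\end{multline}
where $\max(0,k+j-b)\leq i\leq\min(k,j)$. When $a-b$ is large, this matrix is
concentrated on the antidiagonal.

\begin{lemma}\label{reflect}
One has $W(k,b-k)=q^{b/2-k}(1+O(q^{a-b}))$ and
\[
\deg W(k,j)\geq \frac b2-k+\frac{a-b}{2}\,|k+j-b|.
\]
\end{lemma}

\begin{proof}
The ratio of the terms of index $i+1$ and $i$ in (\ref{W}) has degree
$s-2(k+j)+3i+2>a-b$. So it suffices to consider the first term. For $j=b-k$ its
contribution is
\[
\frac{[a-b+2k+1]\,[a-k]!\,[a-b+k]!\,[s+1]!}{[s-k+1]!\,[a+k+1]!\,[a-b]!}
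=q^{b/2-k}(1+O(q^{a-b})).
\]
Put $d=k+j-b$. When $j$ is replaced by $j+1$, the contribution of the first
term is multiplied by $\pm[s-2j-1]/[s-2j+1]$ and by
\[
\frac{[s-j+1][a-k-j][b-k-j]}{[j+1][a-j][b-j]}\quad\mbox{or}\quad
\frac{[j+1][s-j+1][k-d]}{[a-j][s-d+1][d+1]},
\]
according as $d<0$ or $d\geq0$. The degree changes by
$1+d-\frac{a-b}2\leq-\frac{a-b}{2}$ in the first case, and by $1+\frac{a-b}2$
in the second.
\end{proof}

\section{Boxes}

From now on our graphs are {\em weighted}. This means that each edge $e$ has a
positive even weight $\alpha_e$, and that at each vertex one weight is the sum
of the other two. The {\em standard coloring} assigns to $e$ the color
$n\alpha_e$. An admissible coloring by numbers $n\alpha_e-2l_e$, with
$l_e\in\N$, is said to have {\em defect} $L=\sum l_e$. The integer $n$ is
always assumed large, and $C$ denotes various constants that depend only on the
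diagram. Note that $L\leq Cn$.

To {\em tie} two adjacent parallel edges is to merge them into one edge, whose
weight is the sum of theirs, and then to split them again. In the standard
coloring a tie is a Jones-Wenzl idempotent. In any coloring it is diagonal,
with entries $0$ or $\beta$, in tree bases where the two edges fuse first. By
Lemma \ref{trees}, its entries in arbitrary tree bases have degree at least
$-Cn$, and at least $0$ in the standard coloring.

A {\em box} is a weighted diagram in a rectangle with two ends at the bottom
and two at the top, each pair having the weights $8$ and $2$. It is {\em even}
if the weights come in the same order at both sides, and {\em odd} otherwise.
Flipping a box in space about a vertical axis does not change its coefficients,
so after flipping we can stack any two boxes. We write $G_k$ for $G(10n-2k)$.
In a coloring of defect $L$ the admissible values of $k$ satisfy
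$0\leq k\leq 2n+L$.

Let $e(k,n)$ be a polynomial of degree at most two, and let
$w(k,n)\in\Z[[q]]$. We say that $G$ has the {\em symbol}
$(-1)^{\epsilon k}q^{e}w$ if the following hold for some function $e_0(n)$.
\begin{itemize}
\item[(A)] In the standard coloring, for all $0\leq k\leq 2n$,
\[
G_k=(-1)^{\epsilon k}q^{e_0(n)+e(k,n)}\left(w(k,n)+O(q^{n/2})\right).
\]
\item[(B)] In every coloring of defect $L\geq1$, for all admissible $k$,
\[
\deg G_k\geq e_0(n)+e(k,n)-CnL.
\]
\end{itemize}
Symbols multiply when boxes are stacked. Condition (B) is what will allow us to
pass from graphs to knots.

We begin with three odd boxes. The first is the positive crossing $X$. The
other two are planar, and consist of two vertical lines joined by a horizontal
edge. This edge has weight $6$ in the box $\Lambda$ and weight $10$ in the box
$F$. Put
\[
h=\frac{k(10n+1-k)}{2}=5nk-\binom k2 .
\]

\begin{lemma}\label{three}
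The boxes $X^{\pm1}$, $\Lambda$ and $F$ have the symbols
\[
(-1)^kq^{\pm h},\qquad q^{3nk}\frac{(q)_\infty}{(q)_{2n-k}},\qquad
(-1)^kq^{-h}\frac{(q)_\infty}{(q)_k}.
\]
\end{lemma}

\begin{proof}
Let $a=8n$ and $b=2n$. A horizontal edge colored $s-2j$ gives the coefficient
$\beta(a,b,j)W(k,j)$. For $j=b$ and $j=0$ the sum (\ref{W}) has a single term,
and we find
\begin{equation}\label{ladder}
\Lambda_k=\frac{[b]!\,[a-k]!}{[a]!\,[b-k]!},\qquad
F_k=(-1)^k\frac{[s+1]\,[a]!\,[b]!}{[k]!\,[s-k+1]!}.
\end{equation}
Together with (\ref{lambda}), this gives (A). For (B), use Lemma \ref{lip} to
compare with the standard coloring at $\min(k,2n)$.
\end{proof}

Next we need an even box that has the same quadratic term as a crossing. It
will come from a Gaussian sum. Take four vertical edges of weights $4,6,8,2$,
and do the following, from bottom to top.
\begin{itemize}
\item[1.] On the first two edges put four negative crossings, and two
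horizontal edges of weight $2$, each of which exchanges the weights $4$ and
$6$.
\item[2.] Give the first pair, as a band, one positive full twist around the
second pair.
\item[3.] Tie the edges of weights $6$ and $8$.
\end{itemize}
Close the first two edges on the left. The result is an even box $H$.

\begin{lemma}\label{gauss}
The box $H$ has the symbol $q^{h+(n-1)k}\psi$.
\end{lemma}

\begin{proof}
Use the tree basis in which the first pair fuses to $c$, the second pair fuses
to $x=10n-2k$, and these fuse to $y=c+x-2i$. Closing the first pair is a
partial trace, so
\[
H_k=\sum_{c,y}\frac{\Delta_y}{\Delta_x}\,g(c)\,(\lambda^{cx}_y)^2\,\pi(c,y),
\]
where $g(c)$ is the coefficient of step 1 and $\pi(c,y)$ is a diagonal entry of
the tie.

Consider the standard coloring, in which $c$ runs over the even integers in
$[2n,10n]$. By (\ref{lambda}), and by (\ref{ladder}) with $(a,b)=(6n,4n)$,
\[
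g(c)=q^{g_0(n)+c(c+2)/2-nc}\left(1+O(q^{c/2-n+1})\right)
\]
for some function $g_0$. Put $\kappa=x/2+n=6n-k$ and $T(m)=m(m+1)/2$. Apart
from the factor $\pi(c,y)$, the summand has the degree
\begin{equation}\label{Hdeg}
g_0(n)-\binom{\kappa}{2}+T(c-\kappa)+i(c+x+2-i),
\end{equation}
and $-\binom\kappa2$ differs from $h+(n-1)k$ by a function of $n$. We have
$\deg\pi\geq0$. So the terms with $i\geq1$ or with $|c-\kappa|\geq n$ fall
within the error allowed in (A).

We claim that $\pi(c,c+x)=1+O(q^n)$. Let $v$ be the corresponding basis vector.
Regard the second pair as a single edge colored $x$, and apply the mirror image
of Lemma \ref{trees}(b) with $(m,a,b)=(x,6n,4n)$. It shows that, up to
$O(q^n)$, the vector $v$ is a multiple of the basis vector $v'$ in which $6n$
and $x$ fuse to $6n+x$. The multiplier has nonnegative degree. By Lemma
\ref{trees}(b) with $(m,a,b)=(6n,8n,2n)$, the tie fixes $v'$ up to $O(q^n)$.
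The claim follows.

Since $4n\leq\kappa\leq 6n$, every even $c$ with $|c-\kappa|<n$ occurs, and it
satisfies $c/2-n\geq n/2$. Thus (A) holds with
$w=\sum_{c\in2\Z}q^{T(c-\kappa)}$. The map $m\mapsto-1-m$ preserves $T$ and
exchanges even and odd integers, so $w=\psi$ whatever the parity of $\kappa$.

In a coloring of defect $L\geq1$ the same sum computes $H_k$. By Lemma
\ref{lip} the formula for $\deg g(c)$ is correct up to $CnL$, and
$\deg\pi\geq-Cn$. The last two terms of (\ref{Hdeg}) remain nonnegative, which
gives (B).
\end{proof}

The next lemma reverses the sign of a linear exponent.

\begin{lemma}\label{turn}
Let $G$ be an odd box with the symbol $(-1)^kq^{(n+v)k}\psi^u$, where $u,v$ are
constants. Then $G^*$ is an odd box with the symbol
$(-1)^kq^{-(n+v+1)k}\psi^u$.
\end{lemma}

\begin{proof}
In the standard coloring $G^*_k=\sum_jG_jW(k,j)$. Write $j=2n-k+d$, and apply
Lemma \ref{reflect} with $(a-b)/2=3n$. The term with $d=0$ has the form
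required in (A). The degree of any other term is larger by at least
$(n+v)d+3n|d|\geq n$.

In a coloring of defect $L$ we have $0\leq k,j\leq2n+L$. By condition (B) for
$G$ and by Lemma \ref{lip}, the degree of each term of (\ref{rot}) is at least
that of the standard term at $(\min(k,2n),\min(j,2n))$, minus $CnL$. This
gives (B).
\end{proof}

\begin{lemma}\label{all}
Let $e=\gamma\binom k2+\mu nk+vk$, with $\gamma,\mu,v\in\Z$ and $\mu$ even. Let
$\nu\in\{1,2\}$ and $\phi\in\{0,1\}$. Then there is a connected even box which,
for some $u\geq0$, has the symbol
\[
(-1)^{\nu k}q^{e}\,\psi^u\left(\frac{(q)_\infty}{(q)_k}\right)^{\phi}
\left(\frac{(q)_\infty}{(q)_{2n-k}}\right)^{\nu}.
\]
\end{lemma}

\begin{proof}
We omit the powers of $\psi$. The odd box $Y=X^{-1}H$ has the symbol
$(-1)^kq^{(n-1)k}$. By Lemma \ref{turn}, $Y^*$ has the symbol $(-1)^kq^{-nk}$,
so $YY^*$ has the symbol $q^{-k}$. By the same lemma, $Z=(Y(YY^*)^2)^*$ has the
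symbol $(-1)^kq^{-(n-2)k}$, so $YZ$ has the symbol $q^k$.

Start with $\Lambda^\nu F^\phi$. Adjust the coefficient of $\binom k2$ with
copies of $X^{\pm1}$, then that of $nk$ with copies of $Y$ or $Y^*$, and then
that of $k$ with copies of $YY^*$ or $YZ$. Each of
$\Lambda,F,X^{\pm1},Y,Y^*,Z$ is an odd box in whose symbol $nk$ has an odd
coefficient. Since $\mu$ is even, we have used an even number of them, and the
product is even. All of them except $\Lambda$ carry the sign $(-1)^k$, so the
total sign is $(-1)^{\nu k}$.

Each factor either is connected or has two components, both of which run from
the bottom to the top. As $\Lambda$ is connected, so is the product.
\end{proof}

\section{From Graphs to Knots}

Let $\Gamma$ be a closed weighted diagram, and let $\langle\Gamma\rangle_n$ be
its bracket in the standard coloring.

\begin{lemma}\label{knot}
Suppose that the graph $\Gamma$ is connected, and that there is a function
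$d(n)$ such that the bracket of every coloring of defect $L\geq0$ has degree at
least $d(n)-CnL$. Then there are a knot $K$ and monomials $\pm t^{d_n}$ such
that
\[
\pm t^{d_n}J_K(n)=(1-q)\,q^{-d(n)}\langle\Gamma\rangle_n+O(q^n).
\]
\end{lemma}

\begin{proof}
Replace each edge $e$ by $\alpha_e$ parallel strands, joined without crossings
at the vertices. Suppose that the resulting link has several components. As
$\Gamma$ is connected, some edge carries two adjacent strands from different
components, and inserting a crossing between them merges these components.
Repeating this, we find braids $\sigma_e$ whose insertion along the edges gives
a knot. Insert in addition $D$ positive full twists along each edge, and call
the resulting knot $K$.

Color $K$ by $n$, and expand the braid along $e$ in tree bases of the spaces
$\V(n,\ldots,n;n\alpha_e-2l_e)$. Near a vertex of $\Gamma$ we then see a planar
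skein with three ends, which is a multiple of the colored vertex, or zero. This
writes the bracket of $K$ as a linear combination of the brackets of the
colorings $n\alpha_e-2l_e$ of $\Gamma$. The coefficient of the standard
coloring is a monomial $\omega$.

Consider a coloring of defect $L\geq1$. By (\ref{lambda}), a full twist along
$e$ acts by a scalar whose degree exceeds that for $l_e=0$ by
$l_e(n\alpha_e+1-l_e)\geq nl_e$. A crossing of $\sigma_e$ is diagonal in a
suitable tree basis, with eigenvalues $(\lambda^{nn}_{2n-2i})^{\pm1}$, where
$i\leq l_e$. Their degrees differ from that for $i=0$ by at most $nl_e$. The
remaining factors are entries of transition matrices and boundedly many factors
$\beta^{\pm1}$, so their total degree is at least $-Cn$. The coefficient of our
coloring therefore has degree at least $\deg\omega+(D-C)nL$, with $C$
independent of $D$.

For $D$ large, the bracket of $K$ is thus
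$\omega(\langle\Gamma\rangle_n+O(q^{d(n)+n}))$. Divide by
$\Delta_n=\pm q^{-n/2}(1-q^{n+1})/(1-q)$ and correct the framing.
\end{proof}

\section{The Realization Theorem}

We first realize finite sums whose exponent may depend on the color.

\begin{theorem}\label{finite}
Let $E(k_1,\ldots,k_r,n)$ be an integer-valued polynomial of degree at most
two, in which the coefficients of $k_ik_j$, $i\neq j$, and of $nk_i$ are even.
Assume that $E$ is bounded below on the integer points with $0\leq k_i\leq2n$.
Given $\nu_i\in\{1,2\}$ and $\phi_i\in\{0,1\}$, put
\[
S_n=\sum_{0\leq k_i\leq 2n}q^{E(k,n)}\prod_{i=1}^r(-1)^{\nu_ik_i}
\left(\frac{(q)_\infty}{(q)_{k_i}}\right)^{\phi_i}
\left(\frac{(q)_\infty}{(q)_{2n-k_i}}\right)^{\nu_i}.
\]
Then there are a knot $K\subset S^3$, an integer $u\geq0$ and monomials
$\pm t^{d_n}$ such that $\pm t^{d_n}J_K(n)-\psi^uS_n\rightarrow0$.
\end{theorem}

\begin{proof}
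Adding a constant to $E$, we may assume that $E\geq0$. Take $3r$ vertical
edges, with the weights $2,8,2$ repeated $r$ times. In each triple call the
first edge {\em single}, and treat the other two as one {\em band}. From bottom
to top, do the following.
\begin{itemize}
\item[1.] On the $i$-th band put a connected even box $G^i$ which has a symbol.
\item[2.] Apply a braid $\sigma$ to the single edges and the bands. It should
return each band to its position and permute the single edges cyclically.
\item[3.] Apply $\tau^N$, where $\tau$ is the positive braid in which the
leftmost edge goes once around all the others. We take $N>6|\sigma|$, where
$|\sigma|$ is the number of crossings of $\sigma$.
\item[4.] Tie each single edge to the edge of weight $8$ on its right.
\end{itemize}
The closure of this diagram is a connected weighted graph $\Gamma$.

Its bracket is the sum over $y$ of $\Delta_y$ times the trace on
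$\V(\ldots;y)$. Compute the trace in a tree basis in which the $i$-th band
fuses first, to $x_i=10n-2k_i$. Step 1 is diagonal. Steps 2 and 3 preserve the
$x_i$, and act as braids on $2r$ colored edges. Let $y_0$ be the sum of the
colors of these edges, and write $y=y_0-2l$.

\medskip

{\em Case 1.} The coloring is standard and $l=0$.

There is one basis vector for each $k$. The ties fix it up to $O(q^n)$, by
Lemma \ref{trees}(b). By (\ref{lambda}), a crossing of the $i$-th band
contributes
\[
q^{\mp(5n-k_i)(5n-k_j)}\qquad\mbox{or}\qquad q^{\mp n(5n-k_i)},
\]
according as it is with the $j$-th band or with a single edge. Crossings of
single edges do not involve $k$. So $\tau^N\sigma$ acts by $q^{B(k,n)}$, for a
quadratic form $B$. Two bands cross an even number of times. A band also
crosses single edges an even number of times, because equally many of them lie
on its left at the two ends of the braid. Hence the coefficients of $k_ik_j$
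and $nk_i$ in $B$ are even. Finally,
\[
(1-q)\Delta_{y_0}=q^{-6rn+\sum k_i}(1+O(q^n)).
\]

The coefficients of $k_ik_j$ in $B$ can be prescribed by the linking numbers of
the bands. Choose $\sigma$ so that they agree with those of $E$, and then fix
$N$. Up to a function of $n$, the polynomial $E-B-\sum k_i$ is a sum of
polynomials $e_i(k_i,n)$ of the kind considered in Lemma \ref{all}. Let $G^i$
be the box given by that lemma for $e_i$, $\nu_i$ and $\phi_i$. For some $u$
and some function $d(n)$, the terms with $l=0$ then contribute
$\psi^uS_n+O(q^{n/2})$ to $(1-q)q^{-d(n)}\langle\Gamma\rangle_n$.

\medskip

{\em Case 2.} The coloring is standard and $l\geq1$.

We compare with Case 1, for the same $k$. Each crossing of $\sigma$ is diagonal
in suitable tree bases, with entries $(\lambda^{cc'}_{c+c'-2i})^{\pm1}$, where
$i\leq l$ and $c,c'\leq10n$. So it lowers the degree by at most $11nl$.

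The braid $\tau$ is diagonal in a tree basis in which the leftmost edge, of
color $m=2n$, fuses last. Suppose that the other edges fuse to $z=y_0-m-2l'$,
and put $i=l-l'$, so that $0\leq i\leq z$. The degree of the eigenvalue
$(\lambda^{mz}_y)^2$ exceeds that for $l=0$ by
\[
ml'+i(m+z+1-i)\geq ml.
\]
The ties and the changes of basis have entries of nonnegative degree, and
$\deg\Delta_y\geq\deg\Delta_{y_0}$. Altogether the degree increases by at least
\begin{equation}\label{gain}
(Nm-11n|\sigma|)\,l\geq n.
\end{equation}
Cases 1 and 2 show that
$(1-q)q^{-d(n)}\langle\Gamma\rangle_n=\psi^uS_n+O(q^{n/2})$.

\medskip

{\em Case 3.} The coloring has defect $L\geq1$.

We repeat the estimates for each $k$ and $l$. The boxes satisfy (B), and the
ties have entries of degree at least $-Cn$. The colors of the single edges are
within $2L$ of $2n$. This changes $B$ and $y_0$ by at most $CnL$. It also
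changes the left side of (\ref{gain}) by at most $CnL$, because $l\leq Cn$. So
every term has degree at least $d(n)+E(k,n)-CnL$. As $0\leq k_i\leq 2n+L$, we
have $E(k,n)\geq-CnL$.

\medskip

The hypothesis of Lemma \ref{knot} is therefore satisfied, and that lemma
completes the proof.
\end{proof}

\begin{theorem}[the realization theorem]\label{main}
For every nonzero $\Phi\in\M$ there are a knot $K\subset S^3$ and integers
$u,v\geq0$ such that $\psi^u(q)_\infty^v\Phi$ is a tail of $K$.
\end{theorem}

\begin{proof}
By Lemma \ref{basic}, write $\Phi=\Phi_1+\cdots+\Phi_p$, where $\Phi_a$ is a
basic sum with exponent $Q_a$. Use disjoint sets of variables $k_i$,
$i\in I_a$, for the different summands, and keep their data $\nu_i$, $\phi_i$.
We add two more kinds of variables, all with $\nu=2$ and $\phi=0$.

The variables $z_1,\ldots,z_p$ will select a summand. Let
\[
E_1=\sum_a z_a(2n-z_a)+\Big(\sum_az_a-2n\Big)^2
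+2\sum_a(2n-z_a)\sum_{i\in I_a}k_i.
\]
The other new variables will correct parities. For each pair $i<j$ such that
$k_ik_j$ has an odd coefficient in some $Q_a$, take a variable $y_{ij}$. With
$T(m)=m(m+1)/2$ as before, let
\[
E_2=\sum T\big(2(y_{ij}-n)-k_i-k_j\big).
\]
All summands of $E_1$ and $E_2$ are nonnegative when the variables are integers
in $[0,2n]$. All mixed coefficients of $E=\sum Q_a+E_1+E_2$ are even. So
Theorem \ref{finite} applies to $E$, and it remains to find the limit of $S_n$.

Fix a bound, and consider the terms for which $E$ is below it. When $n$ is
large, the first two parts of $E_1$ force one $z_a$ to be $2n$ and the others
to be $0$. The third part then forces $k_i=0$ for all $i\notin I_a$. Thus
$E_1=0$, and $E=Q_a+E_2$, because the exponent of a basic sum vanishes at the
origin. The $k_i$ with $i\in I_a$ and the differences $y_{ij}-n$ are confined
to a finite set independent of $n$.

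For these terms, the factor $((q)_\infty/(q)_{2n-z_a})^2$ equals
$(q)_\infty^2$, and the factors of this type belonging to all other variables
tend to $1$. As in Lemma \ref{gauss}, the sum over each $y_{ij}$ tends to
$\psi$, independently of $k$. Hence, if $u'$ is the number of the $y_{ij}$ and
$v=2+\sum\phi_i$, then
\[
S_n\longrightarrow \psi^{u'}(q)_\infty^{v}\,(\Phi_1+\cdots+\Phi_p),
\]
and the theorem follows.
\end{proof}

\section{Some Tails}

The extra factor in Theorem \ref{main} is itself a tail. This gives a statement
in which it does not appear.

\begin{corr}
Every nonzero convergent $q$-hypergeometric multisum is the quotient of a tail
of one knot in $S^3$ by a tail of another.
\end{corr}

\begin{proof}
Carry out the construction of Theorem \ref{finite} with $r=1$ and $\sigma$
trivial. For the box $\Lambda^2X^{-4}$ and $N=5$, the total exponent is, up to
a function of $n$,
\[
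6nk-4h+10nk+k=2(k-n)^2-(k-n)-2n^2-n.
\]
So the knot has the tail $\sum_{j\in\Z}q^{2j^2-j}=\psi$. For the box
$\Lambda^2FX$ and $N=1$, the total exponent is $(8n+1)k$. Only $k=0$ survives,
and the tail is $(q)_\infty$. Connected sums of these two knots have the tails
$\psi^u(q)_\infty^v$.
\end{proof}

Up to powers of $q$, both $\psi$ and $(q)_\infty$ are modular forms of weight
$\frac12$ with no zeros in the upper half plane. Multiplying by them changes
the weight and the level of a series, but not whether it is modular.

\begin{corr}
Each of the following series, multiplied by some $\psi^u(q)_\infty^v$, is a
tail of a knot in $S^3$.
\begin{itemize}
\item[(a)] Every Nahm sum
$\sum_{k\in\N^r}q^{\frac12k^TAk+b\cdot k}/(q)_{k_1}\cdots(q)_{k_r}$ with $A$
positive definite and with integer exponents.
\item[(b)] Every nonzero integer combination of theta series of positive
definite even lattices.
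\item[(c)] Ramanujan's mock theta function
$f(q)=\sum_{k\geq0}q^{k^2}/(-q;q)_k^2$.
\item[(d)] Every nonzero polynomial with integer coefficients in $q$ and in
Klein's function $j$.
\end{itemize}
\end{corr}

\begin{proof}
The series in (a) and (b) lie in $\M$ by definition. For (c), write
$1/(-q;q)_k=(-q^{k+1};q)_\infty/(-q;q)_\infty$ and apply Euler's identities.
For (d), use that $\M$ is a ring and that $j=q^{-1}(q)_\infty^{-24}\Theta^3$,
where $\Theta$ is the theta series of the lattice $E_8$.
\end{proof}

\end{document}
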